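\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Symm}{\mathfrak{S}}
\newcommand{\CNOT}{\mathrm{CNOT}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\SWAP}{\mathrm{SWAP}}
\newcommand{\iSWAP}{\mathrm{iSWAP}}
\newcommand{\lc}{\ell_{\CNOT}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\sm}{\smallsetminus}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\Gl}{\Gamma_{\mathrm{link}}}
\newcommand{\Gm}{\Gamma_{\mathrm{mid}}}
\newcommand{\Gc}{\Gamma_{\mathrm{cut}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
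\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{The CNOT cost of permuting qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation of $n$ qubits with $c$ cycles is a product of $n-c$ swaps, and so it can be carried out with $3(n-c)$ CNOT gates. This count is known to be optimal among circuits of CNOT gates alone, and among Clifford circuits. We prove that it remains optimal when arbitrary one-qubit unitaries are free, settling a problem left open by J{\o}rgensen. The result holds for qudits of every dimension and for arbitrary two-qudit controlled gates. We also find the exact cost of a permutation up to phases and the exact iSWAP cost of a permutation, and we determine the cost with clean ancillas to within two gates per cycle.
\end{abstract}

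\section{Introduction}

Let $U$ be a unitary operator on the space $(\CC^2)^{\otimes n}$ of $n$ qubits. Then $U$ is a product of one-qubit unitaries and CNOT gates $\ket{x,y}\mapsto\ket{x,x+y}$ on pairs of qubits \cite{Barenco}, and its \emph{CNOT cost} $\lc(U)$ is the least number of CNOT gates in such a product. The one-qubit gates contribute continuous parameters, so exact values of $\lc$ are hard to obtain even for three qubits; see \cite{SM} for the case of the Toffoli gate.

The symmetric group $\Symm_n$ acts on the same space by the operators
\[
P_\pi\ket{x_1,\ldots,x_n}=\ket{x_{\pi^{-1}(1)},\ldots,x_{\pi^{-1}(n)}}.
\]
This gives two ways to measure the length of a permutation $\pi$. One is $\lc(P_\pi)$. The other is the least number of transpositions with product $\pi$, which is $n-c(\pi)$, where $c(\pi)$ counts the cycles of $\pi$ (including fixed points). Three CNOT gates exchange two qubits, and so
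\begin{equation}\label{eq:upper}
\lc(P_\pi)\le 3\,(n-c(\pi))\qquad\text{for all }\pi\in\Symm_n.
\end{equation}

Can a circuit do better than performing the swaps one at a time? For $n=2$ it cannot \cite{VW,VD}, and the swap of two qudits of any dimension likewise needs three controlled gates \cite[Lem.~1]{CY}. For larger $n$, the question has been answered under restrictions on the one-qubit gates. When there are none at all, Bataille conjectured that $3(n-c(\pi))$ is optimal \cite[Conj.~13]{Bataille}. This was verified for $n\le 8$ in \cite{CJPP} and proved for all $n$ by Bu, Fan, and Joo \cite{BFJ}, who sorted the gates of a circuit into \emph{link}, \emph{middle}, and \emph{cut} gates and bounded the number of each kind. J{\o}rgensen \cite{J} extended their method and their result to circuits whose one-qubit gates are Clifford operators.

Both proofs describe a circuit by a matrix over the field with two elements, and general circuits have no such description. Moreover, one-qubit gates can lower the number of CNOT gates needed for a linear reversible map \cite{BM}, so bounds for a restricted gate set do not automatically carry over. J{\o}rgensen states the problem for arbitrary one-qubit unitaries as open apart from the case $n=2$.\footnote{It is reported in \cite{J} that an earlier work, cited there as [Zha26], claims this bound by means of ``binary shadows'' of unitaries; after discussing that claim, \cite{J} concludes that the problem is open. We have not examined that work and make no use of it.} Our main result solves this problem, and allows the CNOT gate to be replaced by arbitrary controlled gates (defined in Section~\ref{sec:circuits}).

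\begin{restatable}{thm}{maintheorem}\label{thm:main}
For every $\pi\in\Symm_n$, we have $\lc(P_\pi)=3(n-c(\pi))$. More generally, for qudits of any dimension $d\ge2$, with arbitrary one-qudit unitaries free, the least number of two-qudit controlled gates in a circuit for $P_\pi$ is $3(n-c(\pi))$.
\end{restatable}

The proof keeps the three-part count of \cite{BFJ}, but defines the three kinds of gates in terms of tensor factorizations. Section~\ref{sec:background} sets up the language of circuits and tensors. In Section~\ref{sec:links}, we count the links and cuts, which merge and split the tensor factors of the operator computed so far. The main new step is in Section~\ref{sec:middle}: links and cuts never change which partial transposes of this operator are invertible. Since these partial transposes detect the cycles of a permutation, the middle gates alone must connect each cycle, and Theorem~\ref{thm:main} follows. Section~\ref{sec:further} treats the shape and depth of optimal circuits, permutations up to phases, the iSWAP gate, and ancillas.

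\section{Background}\label{sec:background}

\subsection{Circuits}\label{sec:circuits}

Fix an integer $d\ge2$. A \emph{qudit} is a copy of $\CC^d$, with orthonormal basis $\ket s$ for $s\in\ZZ_d:=\ZZ/d\ZZ$. We work with $n$ qudits, also called \emph{wires}, indexed by $[n]=\{1,\ldots,n\}$. A \emph{controlled gate} with \emph{control} $i$ and \emph{target} $j\neq i$ is an operator
\begin{equation}\label{eq:controlled}
G=\sum_{s\in\ZZ_d}\ket s\bra s\otimes W_s
\end{equation}
on wires $i$ and $j$, where the $W_s$ are $d\times d$ unitary matrices that are not all proportional. (If they are all proportional, then $G$ is a product of one-qudit unitaries, so nothing is lost by excluding this case.) The inverse of a controlled gate is a controlled gate with the same control and target.

A \emph{circuit} is a finite sequence of one-qudit unitaries and controlled gates. It \emph{implements} their product, with later gates multiplied on the left, and its \emph{size} is the number of controlled gates. Different gates may use different matrices $W_s$, and a global phase may be absorbed in a one-qudit gate. Let $\ell(U)$ be the least size of a circuit that implements $U$. When $d=2$, we have $\ell(U)\le\lc(U)$.

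Each of the three steps
\begin{equation}\label{eq:swap}
\ket{x,y}\mapsto\ket{x,x+y}\mapsto\ket{y,x+y}\mapsto\ket{y,x}
\end{equation}
fixes one coordinate and permutes the values of the other, so is a controlled gate; for $d=2$ each is a CNOT gate. Thus $\ell(P_\pi)\le3(n-c(\pi))$ for every $d$.

The \emph{graph} $\Gamma$ of a circuit is the multigraph on $[n]$ with an edge $\{i,j\}$ for each controlled gate on wires $i$ and $j$. Such a gate \emph{crosses} a set $A\subseteq[n]$ if exactly one of $i,j$ belongs to $A$.

\subsection{Flattenings and blocks}

A \emph{tensor} on a finite set $L$ of \emph{legs} is a nonzero function $T:\ZZ_d^L\to\CC$, or equivalently a nonzero vector in $(\CC^d)^{\otimes L}$. For $R\subseteq L$, the \emph{flattening} $T[R]$ is the matrix of values of $T$ with rows indexed by $\ZZ_d^R$ and columns indexed by $\ZZ_d^{L\sm R}$. In particular, $T[L\sm R]=T[R]^\tp$. If an invertible operator $G$ acts only on legs in $R$, or only on legs outside $R$, then it multiplies $T[R]$ by an invertible matrix on the left or on the right. In either case,
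\begin{equation}\label{eq:same side}
\rank\,(GT)[R]=\rank T[R].
\end{equation}
So one-qudit gates preserve the rank of every flattening.

Say that $X\subseteq L$ \emph{splits} $T$ if $T[X]$ has rank one, that is, if $T=T_1\otimes T_2$ for tensors $T_1$ on $X$ and $T_2$ on $L\sm X$. The following fact is standard.

\begin{prop}\label{prop:blocks}
For every tensor $T$ on $L$, there is a set partition of $L$ such that the sets that split $T$ are exactly the unions of parts.
\end{prop}

\begin{proof}
The splitting sets include $L$ and are closed under complement, so it is enough to show that they are closed under intersection. Rescale $T$ so that $T(z)=1$ for some $z\in\ZZ_d^L$, and write $x^X$ for the index that agrees with $x$ on $X$ and with $z$ elsewhere. Then $X$ splits $T$ if and only if $T(x)=T(x^X)\,T(x^{L\sm X})$ for all $x$. If $X$ and $Y$ both split $T$, then
\[
T(x)=T(x^{X\cap Y})\,T(x^{X\sm Y})\,T(x^{L\sm X}),
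\]
and so $X\cap Y$ splits $T$.
\end{proof}

We call the parts of this partition the \emph{blocks} of $T$, and denote their number by $e(T)$. The blocks of $T_1\otimes T_2$ are those of $T_1$ together with those of $T_2$.

A unitary $U$ on $n$ wires is a tensor $(y,x)\mapsto\bra yU\ket x$ with $2n$ legs: the \emph{outputs} $1,\ldots,n$ and the \emph{inputs} $1',\ldots,n'$. Appending a gate on wires $i,j$ to a circuit applies that gate to the output legs $i,j$. For $A\subseteq[n]$, we write $A'=\{i':i\in A\}$.

\begin{prop}\label{prop:even}
If $X$ splits a unitary $U$, then $X$ contains equally many outputs and inputs, and both tensor factors are invertible matrices. In particular, $|X|$ is even.
\end{prop}

\begin{proof}
Suppose that $X$ contains $p$ outputs and $q$ inputs. Up to the order of its rows and columns, $U$ is the Kronecker product of a $d^p\times d^q$ matrix and a $d^{n-p}\times d^{n-q}$ matrix. Its rank $d^n$ is the product of their ranks, which is at most $d^{\,n-|p-q|}$. Hence $p=q$ and both factors have full rank.
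\end{proof}

\subsection{Partial transposes}

Say that $R\subseteq L$ is \emph{nonsingular} for $T$ if the matrix $T[R]$ is square and invertible. For $A\subseteq[n]$, let
\[
R_A:=A\cup([n]\sm A)'.
\]
Then $U[R_A]$ is the partial transpose of $U$ on the wires outside $A$. These flattenings recognize the unions of cycles of a permutation.

\begin{prop}\label{prop:permutation}
Let $\pi\in\Symm_n$ and let $D$ be a diagonal unitary. Then $R_A$ is nonsingular for $P_\pi D$ if and only if $\pi(A)=A$.
\end{prop}

\begin{proof}
The entry of $P_\pi D$ at $(y,x)$ is nonzero exactly when $y_{\pi(i)}=x_i$ for all $i$. If $\pi(A)=A$, then $R_A$ contains exactly one leg from each pair $\{\pi(i),i'\}$, so the flattening has exactly one nonzero entry in each row and column. If $\pi(A)\ne A$, then there is some $i\notin A$ with $\pi(i)\in A$. Both $\pi(i)$ and $i'$ belong to $R_A$, and every row with $y_{\pi(i)}\neq x_i$ is zero.
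\end{proof}

The blocks of $P_\pi$ itself are the pairs $\{\pi(i),i'\}$, so $e(P_\pi)=n$.

\section{Links and cuts}\label{sec:links}

This section classifies controlled gates by their effect on blocks. The terminology and the count in Proposition~\ref{prop:links and cuts} are adapted from \cite{BFJ}, where the role of the blocks is played by the components of the bipartite graph of a binary matrix. We allow arbitrary tensors at first, for use with ancillas in Section~\ref{sec:ancillas}.

\begin{defn}
Let a controlled gate $G$ be applied to legs $i,j$ of a tensor $T$. We say that $G$ is
\begin{itemize}
\item a \emph{link} if $i,j$ lie in different blocks of $T$ and in the same block of $GT$,
\item a \emph{cut} if they lie in the same block of $T$ and in different blocks of $GT$,
\item a \emph{middle gate} if they lie in the same block of $T$ and in the same block of $GT$, and
\item \emph{idle} if they lie in different blocks of $T$ and in different blocks of $GT$.
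\end{itemize}
For a gate in a circuit, we take $T$ to be the product of all earlier gates.
\end{defn}

\begin{ex}
In the circuit \eqref{eq:swap}, the blocks are initially $\{1,1'\}$ and $\{2,2'\}$. After the first gate, and again after the second, there is a single block. After the third gate, the blocks are $\{2,1'\}$ and $\{1,2'\}$. The three gates are therefore a link, a middle gate, and a cut.
\end{ex}

\begin{lem}\label{lem:types}
Let a controlled gate $G$ be applied to a tensor $T$.
\begin{enumerate}[(1)]
\item The difference $e(GT)-e(T)$ is $-1$ if $G$ is a link, $+1$ if $G$ is a cut, and $0$ otherwise.
\item If $G$ is idle, then $GT$ can be obtained from $T$ by one-qudit unitaries.
\item If $T$ is a unitary operator and $G$ acts on its outputs, then $G$ is not idle.
\end{enumerate}
\end{lem}

\begin{proof}
Write $G$ as in \eqref{eq:controlled}, with control $i$ and target $j$. By \eqref{eq:same side}, a set that contains neither $i$ nor $j$ splits $T$ if and only if it splits $GT$. So $T$ and $GT$ have the same blocks disjoint from $\{i,j\}$, which proves (1).

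Suppose that $G$ is idle. Let $Y$ and $Y^*$ be the blocks of $T$ and $GT$ that contain $j$; neither contains $i$. Write $T=T_1\otimes T_2$ and $GT=T_1^*\otimes T_2^*$, where $T_2$ is a tensor on $Y$ and $T_2^*$ is a tensor on $Y^*$. Let $T_{1,s}$ and $T^*_{1,s}$ be the slices obtained by setting the index at leg $i$ equal to $s$. Then
\[
T_{1,s}\otimes W_sT_2=T^*_{1,s}\otimes T_2^*\qquad\text{for all }s\in\ZZ_d.
\]
Consider any $s$ with $T_{1,s}\neq0$. The block containing $j$ is $Y$ on the left side and $Y^*$ on the right side. Hence $Y=Y^*$, and $W_sT_2$ is proportional to $T_2^*$. Fixing one index $r$ with $T_{1,r}\ne0$, we obtain scalars $\lambda_s$ such that
\begin{equation}\label{eq:proportional}
W_sT_2=\lambda_sW_rT_2\qquad\text{whenever }T_{1,s}\ne0.
\end{equation}
Comparing norms gives $|\lambda_s|=1$. Set $\lambda_s=1$ for the remaining $s$. Then $GT$ is obtained from $T$ by applying $\diag(\lambda_s)$ to leg $i$ and $W_r$ to leg $j$, which proves (2).

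If in addition $T$ is a unitary operator and $i,j$ are outputs, then $T_1$ and $T_2$ are invertible matrices by Proposition~\ref{prop:even}. Every slice $T_{1,s}$ is then nonzero, and $T_2$ may be canceled from \eqref{eq:proportional}. Thus all the $W_s$ are proportional, contrary to the definition of a controlled gate. This proves (3).
\end{proof}

By Lemma~\ref{lem:types}(3), the edges of the graph $\Gamma$ of a circuit are partitioned among three graphs $\Gl$, $\Gm$, and $\Gc$ on the vertex set $[n]$, according to the type of the corresponding gate.

\begin{prop}\label{prop:links and cuts}
Suppose that a circuit implements $U$ and that its graph has $\gamma$ connected components. Then $\Gl$ has the same components as $\Gamma$, and the circuit has at least $n-\gamma$ links and at least $e(U)-\gamma$ cuts.
\end{prop}

\begin{proof}
Let $A\subseteq[n]$ be crossed by some gate, and consider the first such gate. The product of the earlier gates is split by $A\cup A'$, so this gate acts on two different blocks. It is not idle, so it is a link. It follows that no gate crosses a component of $\Gl$. Thus $\Gl$ and $\Gamma$ have the same components, and $\Gl$ has at least $n-\gamma$ edges.

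The identity operator has $n$ blocks, and one-qudit gates do not change the blocks. By Lemma~\ref{lem:types}(1),
\[
\#\{\text{cuts}\}=\#\{\text{links}\}+e(U)-n\ge e(U)-\gamma.\qedhere
\]
\end{proof}

\section{Middle gates}\label{sec:middle}

Links and cuts account for two thirds of the bound in Theorem~\ref{thm:main}. To find the last third, we need a property of an operator that only middle gates can change. The next lemma supplies it. Its proof combines two familiar features of a controlled gate: its partial transpose is unitary, and it is a sum of $d$ product operators, while a swap needs $d^2$. (The second is behind the two-qudit bound in \cite[Lem.~1]{CY}.)

\begin{lem}\label{lem:key}
Let $T$ be a tensor on $L$, and let $X$ be a set of even size that splits $T$. Let $G$ be a controlled gate with control $i\in X$ and target $j\notin X$. Then $T$ and $GT$ have the same nonsingular sets.
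\end{lem}

\begin{proof}
Only sets $R$ with $|R|=|L\sm R|$ can be nonsingular, so fix such a set. If $R$ contains both or neither of $i,j$, then \eqref{eq:same side} applies. Otherwise, replacing $R$ by its complement if necessary, we may assume that $i\in R$ and $j\notin R$.

Write $T=T_1\otimes T_2$ with $T_1$ on $X$, and let $M_1=T_1[R\cap X]$ and $M_2=T_2[R\sm X]$. Up to the order of rows and columns,
\begin{equation}\label{eq:before}
T[R]=M_1\otimes M_2.
\end{equation}
The leg $i$ is a row leg of $M_1$, and the leg $j$ is a column leg of $M_2$. Write $G$ as in \eqref{eq:controlled}. Let $E_s$ act as $\ket s\bra s$ on leg $i$ and as the identity on the other row legs of $M_1$, and let $V_s$ act as $W_s^\tp$ on leg $j$ and as the identity on the other column legs of $M_2$. Then
\begin{equation}\label{eq:after}
(GT)[R]=\sum_{s\in\ZZ_d}E_sM_1\otimes M_2V_s
=(I\otimes M_2)\Big(\sum_{s\in\ZZ_d}E_s\otimes V_s\Big)(M_1\otimes I).
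\end{equation}
Set $p=|R\cap X|$, $q=|R\sm X|$, and $\delta=|R\cap X|-|X\sm R|$. Since $|R|=|L\sm R|$, the matrix $M_1$ has shape $d^p\times d^{p-\delta}$ and the matrix $M_2$ has shape $d^q\times d^{q+\delta}$. There are two cases.

First, suppose that $\delta=0$. Then all three factors on the right side of \eqref{eq:after} are square. The central factor is unitary, because the $E_s$ are mutually orthogonal projections with sum $I$ and the $V_s$ are unitary. So $(GT)[R]$ is invertible if and only if both $M_1$ and $M_2$ are. By \eqref{eq:before}, this is also the condition for $T[R]$ to be invertible.

Second, suppose that $\delta\neq0$. As $\delta\equiv|X|\pmod 2$, we have $|\delta|\ge2$. A Kronecker product of two matrices with the shapes of $M_1$ and $M_2$ has rank at most
\[
d^{\min(p,\,p-\delta)}\cdot d^{\min(q,\,q+\delta)}=d^{\,|R|-|\delta|}\le d^{\,|R|-2}.
\]
The matrix $T[R]$ is one such product, and $(GT)[R]$ is a sum of $d$ of them. Both therefore have rank at most $d^{\,|R|-1}$, and neither is invertible.
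\end{proof}

\begin{remark}\label{rem:parity}
The hypothesis that $|X|$ is even cannot be dropped. A CNOT gate takes the two-legged tensor $(\ket0+\ket1)\otimes\ket0$, whose $2\times2$ flattening has rank one, to $\ket{00}+\ket{11}$, whose flattening is the identity matrix.
\end{remark}

\begin{prop}\label{prop:middle}
Suppose that a circuit implements $U$ and that no middle gate crosses $A\subseteq[n]$. Then $R_A$ is nonsingular for $U$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:permutation}, $R_A$ is nonsingular for the identity. We show that each gate $G$ preserves this property. Let $T$ be the product of the gates before $G$.

If $G$ is a one-qudit gate or a middle gate, then it acts only on legs in $R_A$ or only on legs outside $R_A$, and we use \eqref{eq:same side}. If $G$ is a link, let $X$ be the block of $T$ that contains its control. This block does not contain the target, and it has even size by Proposition~\ref{prop:even}, so we use Lemma~\ref{lem:key}. If $G$ is a cut, then $G^{-1}$ is a link when applied to the unitary $GT$, and the same argument shows that $GT$ and $T$ have the same nonsingular sets.
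\end{proof}

The two counts combine to give a bound for every unitary. Let $v(U)$ be the largest number of parts in a set partition of $[n]$ such that $U$ is a tensor product of operators on the parts. Let $\mu(U)$ be the largest number of parts in a set partition of $[n]$ such that $R_A$ is nonsingular for $U$ whenever $A$ is a union of parts. Transposing some factors of a tensor product preserves invertibility, so $v(U)\le\mu(U)$.

\begin{cor}\label{cor:general}
If a circuit implements $U$ and its graph has $\gamma$ components, then its size is at least
\[
(n-\gamma)+(n-\mu(U))+(e(U)-\gamma).
\]
In particular, $\ell(U)\ge 2n+e(U)-2v(U)-\mu(U)$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:middle}, the graph $\Gm$ has at most $\mu(U)$ components, and so it has at least $n-\mu(U)$ edges. Adding the links and cuts from Proposition~\ref{prop:links and cuts} gives the first statement. The second follows because $U$ is a tensor product of operators on the components of $\Gamma$, so that $\gamma\le v(U)$.
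\end{proof}

It remains only to evaluate this bound at a permutation.

\maintheorem*

\begin{proof}
We have $e(P_\pi)=n$, and Proposition~\ref{prop:permutation} gives $v(P_\pi)\le\mu(P_\pi)=c(\pi)$. By Corollary~\ref{cor:general}, $\ell(P_\pi)\ge3(n-c(\pi))$. For $d=2$, the same lower bound holds for $\lc(P_\pi)\ge\ell(P_\pi)$. Both bounds are attained by $n-c(\pi)$ copies of the circuit \eqref{eq:swap}.
\end{proof}

\section{Further comments and questions}\label{sec:further}

We close by describing the optimal circuits and by varying the model in several ways.

\subsection{Shape and depth of optimal circuits}

For a long cycle and circuits of CNOT gates alone, the next result is in \cite{BFJ}; compare \cite[Thm.~5.3]{J} for Clifford circuits.

\begin{prop}
In a circuit of size $3(n-c(\pi))$ for $P_\pi$, each of $\Gl$, $\Gm$, and $\Gc$ is a forest whose components are the cycles of $\pi$. In particular, no gate acts on two different cycles.
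\end{prop}

\begin{proof}
Let $A\subseteq[n]$ be crossed by some gate, and consider the last such gate. The operator just after it is obtained from $P_\pi$ by undoing gates that do not cross $A$, so by \eqref{eq:same side} it is split by $A\cup(\pi^{-1}(A))'$. Hence this gate is a cut. Therefore $\Gc$, like $\Gl$, has the same components as $\Gamma$.

By Propositions~\ref{prop:permutation} and~\ref{prop:middle}, the components of $\Gm$ are unions of cycles of $\pi$, and hence so are those of $\Gamma$, $\Gl$, and $\Gc$. Thus each of $\Gl$, $\Gm$, $\Gc$ has at least $n-c(\pi)$ edges, with equality only if it is a forest whose components are the cycles. The size of the circuit forces equality for all three.
\end{proof}

The \emph{depth} of a circuit is the number of layers of controlled gates, where the gates in a layer act on disjoint pairs of wires and one-qudit gates between layers are free. Every permutation is a product of two involutions, and so has a circuit of depth at most $6$, as observed by Moore and Nilsson \cite[Prop.~1]{MN}. As in \cite{BFJ}, a bound on size gives a bound on depth.

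\begin{cor}
If $n=3$, $n=5$, or $n\ge7$, then the least depth of a circuit on $n$ wires that implements an $n$-cycle is $6$.
\end{cor}

\begin{proof}
Five layers contain at most $5\lfloor n/2\rfloor$ gates, and this is less than $3(n-1)$ for these $n$.
\end{proof}

\subsection{Permutations up to phases}

In this subsection and the next, $d=2$. To permute classical bits, it suffices to implement $P_\pi D$ for some diagonal unitary $D$. Let $\CZ=\diag(1,1,1,-1)$, let $H$ be the Hadamard gate, and let $\CNOT_{ij}$ have control $i$ and target $j$. From $\CZ=H_2\,\CNOT_{12}\,H_2$ and \eqref{eq:swap} we get the well known identity
\begin{equation}\label{eq:F}
F:=\SWAP\cdot\CZ=H_1\,\CNOT_{12}\,\CNOT_{21}\,H_2.
\end{equation}
So allowing phases saves one gate for each swap. It saves nothing more.

\begin{prop}
For $\pi\in\Symm_n$, the minimum of $\lc(P_\pi D)$ over all diagonal unitaries $D$ is $2(n-c(\pi))$.
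\end{prop}

\begin{proof}
For the upper bound, use $F$ in place of each of $n-c(\pi)$ swaps. For the lower bound, let $U=P_\pi D$. We have $e(U)\ge v(U)$, and $v(U)\le\mu(U)=c(\pi)$ by Proposition~\ref{prop:permutation}. Corollary~\ref{cor:general} now gives $\ell(U)\ge2n-v(U)-\mu(U)\ge2(n-c(\pi))$.
\end{proof}

\subsection{The iSWAP gate}

Another standard entangling gate is $\iSWAP=F\cdot(S\otimes S)$, where $S=\diag(1,\sqrt{-1})$. A swap can be built from three iSWAP gates \cite{SS}, but for this gate it is no longer optimal to proceed one swap at a time. Let $c_{\mathrm{ev}}(\pi)$ be the number of cycles of $\pi$ of even length.

\begin{thm}
With one-qubit unitaries free, the least number of iSWAP gates needed to implement $P_\pi$ is $2(n-c(\pi))+c_{\mathrm{ev}}(\pi)$.
\end{thm}

\begin{proof}
We may count $F$ gates instead. Consider a sequence of one-qubit gates and $m$ gates $F$, the latter acting in order on the pairs of wires exchanged by transpositions $\tau_1,\ldots,\tau_m$. Let $\sigma_t=\tau_t\cdots\tau_1$. Moving all the swaps to the end writes the product as $P_{\sigma_m}C$, where $C$ is a circuit with $m$ CZ gates, the $t$th of which acts on the pair exchanged by $\theta_t=\sigma_{t-1}^{-1}\tau_t\sigma_{t-1}$. We have $\sigma_m=\theta_1\cdots\theta_m$, and every circuit $C$ of CZ gates and one-qubit gates arises in this way.

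For the upper bound, we choose circuits $C$ that implement the identity. Four CZ gates, alternately on $\{1,2\}$ and $\{1,3\}$, yield the $3$-cycle $((1\ 2)(1\ 3))^2$. The controlled versions of the three Pauli matrices are each conjugate to CZ by a one-qubit gate, and their product is a one-qubit gate; this yields a transposition with $m=3$. A $k$-cycle is a product of $\lfloor(k-1)/2\rfloor$ cycles of length $3$ and, if $k$ is even, one transposition. So it costs at most $2(k-1)$ for odd $k$ and at most $2(k-1)+1$ for even $k$.

For the lower bound, suppose that the product is $P_\pi$. Each component of the graph formed by the $\tau_t$ is a union of cycles of $\pi$, and its gates implement the restriction of $\pi$ up to a phase. The claimed formula is additive over components, so we may assume that this graph is connected. Then the graph of $C$ is also connected: if $\tau_t$ is the first transposition that crosses a set $A$, then $\sigma_{t-1}$ preserves $A$, and so $\theta_t$ crosses $A$. Since $C$ implements $P_\rho$ for $\rho=\sigma_m^{-1}\pi$, Corollary~\ref{cor:general} with $\gamma=1$ gives
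\[
m\ge2(n-1)+n-c(\rho).
\]
If $c(\pi)\ge2$, then $2(n-1)\ge2(n-c(\pi))+c(\pi)$, which is enough. If $\pi$ is an $n$-cycle with $n$ odd, then $2(n-1)$ is the claimed value. Finally, let $\pi$ be an $n$-cycle with $n$ even. If $m=2(n-1)$, then $\rho$ is the identity, so the odd permutation $\pi=\sigma_m$ is a product of an even number of transpositions. This is impossible, and so $m\ge2(n-1)+1$.
\end{proof}

\subsection{Ancillas}\label{sec:ancillas}

Extra wires that arrive in an unknown state and must be restored do not lower the cost of $P_\pi$: they are fixed points of a larger permutation, to which Theorem~\ref{thm:main} applies. \emph{Clean} ancillas, which start in the state $\ket0$, behave differently. Let $\ell^{\mathrm{anc}}(\pi)$ be the least size of a circuit, on $n$ data wires and any number of ancillas, that sends $\ket\psi\otimes\ket{0\cdots0}$ to $P_\pi\ket\psi\otimes\ket\eta$ for all $\ket\psi$ and some fixed state $\ket\eta$.

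\begin{prop}\label{prop:ancillas}
If $\pi$ has cycle lengths $k_1,\ldots,k_c$, then
\[
\sum_{t=1}^c\min(3k_t-3,\ 2k_t)\ \le\ \ell^{\mathrm{anc}}(\pi)\ \le\ \sum_{t=1}^c\min(3k_t-3,\ 2k_t+2).
\]
The upper bound uses one ancilla, returned to $\ket0$, and for $d=2$ it uses only CNOT gates.
\end{prop}

\begin{proof}
The two gates $\ket{x,0}\mapsto\ket{x,x}\mapsto\ket{0,x}$ move a qudit to an empty wire, as in \cite{MN}. With one ancilla, a $k$-cycle takes $k+1$ such moves. Choosing the cheaper of moves and swaps for each cycle gives the upper bound.

For the lower bound, take a circuit of least size. Set the ancilla inputs to $0$, so that each initial segment of the circuit is a tensor whose legs are all the outputs and the $n$ data inputs, and classify the gates with respect to these tensors. By Lemma~\ref{lem:types}(2) and minimality, no gate is idle.

Consider a component of the graph of the circuit, with $k$ data wires and $b$ ancillas. Its legs split the tensor at every stage, so its data wires form a union of cycles of $\pi$. If $b=0$, its gates implement the restriction of $\pi$ up to a phase, and Theorem~\ref{thm:main} applies. Suppose that $b\ge1$. As in Proposition~\ref{prop:links and cuts}, the first gate to cross any set of wires is a link, so the component has at least $k+b-1\geq k$ links. It begins with $k+b$ blocks and ends with at least $k+1$, so by Lemma~\ref{lem:types}(1) it has at least $(k+b-1)+(k+1)-(k+b)=k$ cuts. Thus it has at least $2k$ gates. Summing over the components gives the lower bound.
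\end{proof}

Clean ancillas therefore do not help when every cycle has length at most $3$, and they do help when some cycle has length at least $6$. The argument of Section~\ref{sec:middle} does not apply to them, because a clean ancilla is a block of odd size (compare Remark~\ref{rem:parity}). We have not closed the gap in Proposition~\ref{prop:ancillas}. Is the upper bound always exact?

\subsection{Approximate circuits}

The unitaries on $n$ qubits with CNOT cost at most $m$ form a compact set. So Theorem~\ref{thm:main} implies that for each $n$ there is some $\varepsilon_n>0$ such that every circuit with fewer than $3(n-c(\pi))$ CNOT gates is at distance at least $\varepsilon_n$ from $P_\pi$ in operator norm. Our proof relies on exact tensor factorizations and gives no estimate for $\varepsilon_n$. Can it be chosen independently of $n$?

\end{document}
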